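# How strong interspecies pairing must be for a singlet ground state of two spin-1 Bose condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two spin-1 condensates of $N$ atoms each, coupled by spin exchange ($\beta$) and attractive singlet pairing ($\gamma<0$). We prove an operator inequality, valid for every $N$, that guarantees a nondegenerate singlet ground state and bounds all levels of nonzero total spin from below. It covers ferromagnetic–polar mixtures. A converse locates the boundary of the antiparallel singlet phase to order $1/N$, with explicit constants. When the intraspecies couplings differ, no fixed pairing strength keeps the ground state a singlet for all $N$ as $\beta$ converts one type of singlet into the other. The strength required grows linearly with $N$.

## I. Introduction

Optical trapping [1] made spin an active degree of freedom of Bose condensates. A spin-1 condensate is ferromagnetic or polar according to the sign of its spin exchange [2]. In the polar case the many-body ground state is a fragmented singlet, which mean-field theory does not describe [3].

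Collisions between two different spin-1 species add an exchange term $\beta$ and a singlet-pairing term $\gamma$ [4,5]. Within the single-mode approximation, the mixture has been solved for $\gamma=0$ [6,7] and on one special line of exchange couplings [6]. For general $\gamma$, the mean-field phases were found by simulated annealing [5].

Zhang, Li and Zhang [8] diagonalized the quantum model at $N=100$. They concluded that strong attractive pairing gives a total singlet, whose type is selected by $\beta$. Xu, Lü and You [9] then computed the quantum phase diagram at the same $N$. They found it close to the mean-field one, with an intermediate phase between the polar (PP) and antiparallel (AA) singlets.

General theorems on the ground-state spin rest on a sign rule [10,11] or on reflection symmetry between two subsystems [12]. A ferromagnetic–polar mixture has spin-mixing terms of opposite signs and inequivalent species, so these theorems do not apply to it.

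In this paper we obtain rigorous finite-$N$ criteria for the presence and for the absence of a singlet ground state. The tools are the Schur test [13] and Barta's local energy [14]. The new step is a choice of weights that reduces all sectors of total spin to a single one-dimensional problem.

## II. The Hamiltonian

In zero field and up to a constant, the single-mode Hamiltonian of Ref. [8] is

$$
H=a\mathbf F_1^2+b\mathbf F_2^2+c\mathbf F^2-g\,\Theta^\dagger\Theta ,\tag{1}
$$

where $\mathbf F=\mathbf F_1+\mathbf F_2$ and $\Theta=\hat a_0\hat b_0-\hat a_1\hat b_{-1}-\hat a_{-1}\hat b_1$. In terms of the intraspecies couplings $\beta_{1,2}$ and the overlap integrals $c_1,c_2,c_{12}$,

$$
c=\frac{c_{12}\beta}4,\quad a=\frac{c_1\beta_1}2-c,\quad b=\frac{c_2\beta_2}2-c,\quad g=-\frac{c_{12}\gamma}6>0 .
$$

Each species has $N$ atoms, and we label the species so that $b\ge a$. In a singlet $\mathbf F_1^2=\mathbf F_2^2$, so the lowest singlet energy $E_0$ depends on the couplings only through $g$ and $\kappa=a+b$. Define

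$$
s_\infty=\begin{cases}\frac12\left(\sqrt{\kappa^2-\kappa g}+\kappa\right),&\kappa\le0,\\[2pt] \frac12\sqrt{\kappa g},&\kappa>0,\end{cases}
\qquad
s_N=\max\Big\{s_\infty-\frac gN,\ \frac g{2N+2}\Big\}.
$$

**Theorem 1.** For every $N\ge1$, if $b\le s_N$ then

$$
H\ \ge\ E_0+(c+s_N)\,\mathbf F^2 .\tag{2}
$$

If also $c+s_N>0$, the ground state is a nondegenerate singlet. This last condition is automatic when species 2 is polar, since $c+s_N\ge c+b=c_2\beta_2/2$.

**Theorem 2.** Let $N\ge2$, $\kappa\le0$ and $c_+=\max(c,0)$. If

$$
b>s_\infty+\frac{7g+3c_+}{N},\tag{3}
$$

then no ground state is a singlet.

We set $g=1$ in the proofs.

### A. Matrix elements

Fix the total spin $F$ and its projection. The basis states are $p=(l_1,l_2)$, where the spins $l_i=N,N-2,\ldots\ge0$ obey the triangle rule with $F$. The operator $\Theta$ maps $p$ to states $q=(l_1+\epsilon,l_2+\epsilon')$ with $N-1$ atoms per species, where $\epsilon,\epsilon'=\pm1$.

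The squared reduced matrix elements of an annihilation operator are $l(N+l+1)$ for $l\to l-1$ and $(l+1)(N-l)$ for $l\to l+1$. They follow recursively from $\sum\hat a_m^\dagger\hat a_m=N$ on $N$ atoms and $\sum\hat a_m\hat a_m^\dagger=N+2$ on $N-1$ atoms.

Put $x=l_1+\frac12$ and $y=l_2+\frac12$. The formula for a scalar product of tensor operators, together with the $6j$ symbols having one entry equal to 1 (Ref. [15], Eq. (7.1.6) and Table 5), gives

$$
|\langle q|\Theta|p\rangle|^2=w_{pq}\,w_{qp}\,r\,r' ,\tag{4}
$$

where $r=N+\frac12-\epsilon x$, $r'=N+\frac12-\epsilon' y$, and

$$
w_{pq}=\epsilon\epsilon'\,\frac{(\epsilon x+\epsilon'y)(\epsilon x+\epsilon'y+1)-F(F+1)}{8xy}.
$$

Here $w_{qp}$ is the same expression for the reverse step from $q$. The triangle rule makes all four weights leaving a state nonnegative.

Let $d=r'-r=\epsilon x-\epsilon'y$, and let $\Delta=x^2-y^2+F(F+1)$ be the value of $\mathbf F_1^2-\mathbf F_2^2+\mathbf F^2$. Then

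$$
\sum_{\epsilon'}w_{pq}=\frac{2x+\epsilon}{4x},\qquad \sum_{\epsilon'}w_{pq}\,d=\frac{\epsilon\Delta}{4x}.\tag{5}
$$

In particular, a step to spin $-1$ has zero weight.

### B. The lowest singlet

Below, $l$ runs over $N,N-2,\ldots\ge0$ and $j$ over $N-1,N-3,\ldots\ge0$. For $F=0$ the states form a chain, so phases can be chosen to make $\Theta$ nonnegative. By the Perron–Frobenius theorem the lowest singlet is unique, with amplitudes $\sqrt{2l+1}\,u_l>0$.

Its image under $\Theta$ has amplitudes $\sqrt{2j+1}\,v_j$, where

$$
v_j=\alpha_j^+u_{j+1}+\alpha_j^-u_{j-1},\qquad
\alpha_j^+=\frac{(j+1)(N+j+2)}{2j+1},\quad \alpha_j^-=\frac{j(N+1-j)}{2j+1}.
$$

Note that $\alpha_j^++\alpha_j^-=N+2$ and $\alpha_j^+>\alpha_j^-$. With $\Lambda=-E_0$, the eigenvalue equation reads

$$
[\Lambda+\kappa l(l+1)]u_l=\frac{l(N+l+1)v_{l-1}+(l+1)(N-l)v_{l+1}}{2l+1}.\tag{6}
$$

Equivalently $\mathcal Lu=\Lambda u$, where

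$$
(\mathcal Lu)_l=[N(N+2)-\kappa l(l+1)]u_l+B_l(u_{l+2}-u_l)-D_l(u_l-u_{l-2}),
$$

$$
B_l=\frac{(l+1)(l+2)(N-l)(N+l+3)}{(2l+1)(2l+3)},\qquad D_l=\frac{l(l-1)(N+l+1)(N-l+2)}{(2l+1)(2l-1)}.
$$

We need a standard comparison.

**Lemma 1.** Let $\tilde u>0$ and $\tilde\Lambda_l=(\mathcal L\tilde u)_l/\tilde u_l$. Then $\Lambda\le\max_l\tilde\Lambda_l$. If $\tilde\Lambda_l$ is nondecreasing (nonincreasing), so is $u_l/\tilde u_l$.

*Proof.* Since $(2l+1)B_l=(2l+5)D_{l+2}$,

$$
\sum_{l\le L}(2l+1)u_l\tilde u_l(\Lambda-\tilde\Lambda_l)=(2L+1)B_L(\tilde u_Lu_{L+2}-u_L\tilde u_{L+2}).
$$

The full sum vanishes, which gives the first claim. For monotone $\tilde\Lambda_l$ the terms change sign at most once, which fixes the sign of every partial sum. ∎

Taking $\tilde u=1$ shows that $u$ is nondecreasing for $\kappa\le0$ and nonincreasing for $\kappa\ge0$. The same holds for $v$, because $v_j/(N+2)$ is an average of $u_{j\pm1}$.

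## III. The situation of $b\le s_N$

We prove Theorem 1. Put $s=s_N$ and

$$
H_s=\kappa\mathbf F_1^2-s(\mathbf F_1^2-\mathbf F_2^2+\mathbf F^2)-\Theta^\dagger\Theta .
$$

Since $\kappa-s\le a\le b\le s$, the operator $H-(c+s)\mathbf F^2$ is a convex combination of $H_s$ and its image under exchange of the species. It therefore suffices to show $H_s\ge E_0$. The next lemma removes $F$ and $l_2$ from this problem.

**Lemma 2.** Set $v_{N+1}=\Phi_{N+1}=0$. Suppose that numbers $\Phi_j$ satisfy $0\le\Phi_j\le v_ju_l$ for each allowed $l=j\pm1$, and that

$$
u_l(v_{l-1}-v_{l+1})-\Phi_{l-1}+\Phi_{l+1}=(4l+2)\,s\,u_l^2\tag{7}
$$

for $1\le l<N$. Suppose also that (7) holds at $l=N$ with $\ge$ in place of equality. Then $H_s\ge E_0$.

*Proof.* For a step from $p=(l,l_2)$ to $q=(j,l_2')$, put

$$
\vartheta=\frac{\Phi_j}{u_lv_j}\in[0,1],\qquad 
\sigma_{qp}=\frac{u_l}{v_j}(r+\vartheta d)=\frac{ru_l}{v_j}+\frac{\Phi_j}{v_j^2}\,d .
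$$

This is positive, because $r+\vartheta d$ lies between $r$ and $r'$.

Sum $w_{qp}\sigma_{qp}$ over the four steps leaving $q$, using (5) at $q$. The first term gives 1 by the definition of $v_j$. The second cancels between the two values of $\epsilon$. Dropping the steps that violate the triangle rule leaves $\sum_pw_{qp}\sigma_{qp}\le1$. Equation (4) and the Cauchy–Schwarz inequality then give, for any state $\psi$,

$$
|(\Theta\psi)_q|^2\le\sum_pw_{pq}\frac{rr'}{\sigma_{qp}}|\psi_p|^2 .
$$

The identity $(r+\vartheta d)(r+(1-\vartheta)d)=rr'+\vartheta(1-\vartheta)d^2$ implies

$$
\frac{rr'}{\sigma_{qp}}\le\frac{v_j}{u_l}\,[r+(1-\vartheta)d]=\frac{rv_j}{u_l}+\frac{u_lv_j-\Phi_j}{u_l^2}\,d .
$$

The last expression remains nonnegative for steps whose end point $q$ is not an allowed state, and it vanishes for $j=N+1$. We may thus sum it over all steps leaving $p$.

By (5) and (6), its first term sums to $\Lambda+\kappa l(l+1)$. By (5) and (7), its second term sums to $-s\Delta$ for $1\le l<N$. At $l=0$ the triangle rule gives $\Delta=0$, so no condition is needed. At $l=N$ we have $\Delta\ge0$, so the sum is at most $-s\Delta$. Hence

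$$
\|\Theta\psi\|^2\le\sum_p[\Lambda+\kappa l(l+1)-s\Delta]\,|\psi_p|^2 ,
$$

which is $H_s\ge E_0$. ∎

It remains to construct $\Phi$.

### A. The case $\kappa\le0$

Let $l_0\in\{1,2\}$ be the smallest positive allowed $l$. Set $\Phi_{l_0-1}=0$ and solve (7) upward. Since $v$ is nondecreasing, $\Phi_j\ge0$.

The upper bounds $\Phi_{L+1}\le u_Lv_{L+1}$ and the condition at $l=N$ together say that $\Psi_L\ge0$ for $l_0\le L\le N$, where

$$
\Psi_L=u_{l_0}v_{l_0-1}+\sum_{l_0<l\le L}v_{l-1}(u_l-u_{l-2})-s\sum_{l_0\le l\le L}(4l+2)u_l^2 .
$$

From $\alpha^+>\alpha^-$ we have $v_{l_0-1}\ge\frac{N+2}2u_{l_0}$ and $v_{l-1}\ge\frac{N+2}2(u_l+u_{l-2})$. The first sum is then bounded by a telescoping one. As $\sum_{l\le L}(4l+2)=(L+1)(L+2)$,

$$
\Psi_L\ge\Big[\frac{N+2}2-s(L+1)(L+2)\Big]u_L^2 .\tag{8}
$$

This settles $s=1/(2N+2)$.

Now let $s=s_\infty-1/N>0$. Since $s_\infty<\frac14$, we have $N\ge5$. Put $T=N/(2s)$ and $\omega=T-N>N$, and choose the comparison function

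$$
\frac{\tilde u_{l-2}}{\tilde u_l}=\frac{\omega-l}{\omega+l-1}.
$$

Partial fractions give

$$
\tilde\Lambda_l=\text{const}+(1-\kappa)l(l+1)-\frac{C}{(\omega-l-2)(\omega+l-1)},
$$

with $C=\omega(\omega-1)(\omega+N+1)(\omega-N-2)$. The value $\omega=N+2$ is covered by continuity. Thus

$$
\frac{\tilde\Lambda_l-\tilde\Lambda_{l-2}}{4l-2}=1-\kappa-\frac{C}{(\omega-l-2)(\omega+l-1)(\omega-l)(\omega+l-3)} .
$$

The last fraction is largest at $l=N$. Indeed it increases with $l$ if $C>0$, and it is nonpositive for $l<N$ otherwise. At $l=N$ it equals

$$
\frac{\omega(\omega-1)(T+1)}{(\omega-N)(T-1)(T-3)}\le\varphi(s)\,\frac{N+2s}{N-6s},\qquad \varphi(s)=\frac{(1-2s)^2}{1-4s}.
$$

The definition of $s_\infty$ gives $\varphi(s_\infty)=1-\kappa$. Since $(\ln\varphi)'=8s/[(1-4s)(1-2s)]$ is increasing,

$$
\ln\frac{\varphi(s_\infty)}{\varphi(s)}\ge\frac{8s}{N(1-4s)}\ge\frac{8s}{N-6s}\ge\ln\frac{N+2s}{N-6s}.
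$$

So $\tilde\Lambda_l$ is nondecreasing, and Lemma 1 yields

$$
\frac{u_{l-2}}{u_l}\le\frac{\omega-l}{\omega+l-1},\tag{9}
$$

$$
\Lambda\le N(N+2)-\kappa N(N+1)-4(N-1)\Big(s_\infty-\frac1N\Big).\tag{10}
$$

For (10) we used $\tilde\Lambda_N=N(N+2)-\kappa N(N+1)-2N(N-1)/(T-1)$. The bound (10) also holds when $s_\infty\le1/N$, by taking $\tilde u=1$. It is therefore valid for all $\kappa\le0$.

We now prove $\Psi_L\ge0$ by induction on $L$. If $2s(L+1)(L+2)\le N+2$, which includes $L=l_0$, it follows from (8).

Otherwise put $j=L-1$, so that $T<(j+2)(j+3)$. With $\tau=u_{L-2}/u_L$,

$$
\frac{\Psi_L-\Psi_{L-2}}{u_L^2}=(\alpha_j^++\alpha_j^-\tau)(1-\tau)-\frac NT(2j+3).
$$

This decreases with $\tau$. By (9), its product with $(\omega+j)^2$ is at least

$$
(2j+1)[(N+2)\omega+j(j+1)]-\frac NT(2j+3)(\omega+j)^2
=j+\omega\Big[2(j+1)-2n+\frac{2j+3}Tn^2\Big],
$$

where $n=N-j$. The quadratic in $n$ is nonnegative because $T\le2(j+1)(2j+3)$. Hence $\Psi_L\ge\Psi_{L-2}\ge0$.

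### B. The case $\kappa>0$

Here we solve (7) downward:

$$
\Phi_j=\sum_{l>j}\big[u_l(v_{l-1}-v_{l+1})-(4l+2)su_l^2\big].\tag{11}
$$

Both $u$ and $v$ are nonincreasing, so $\Phi_j\le u_{j+1}v_j$. Only $\Phi_j\ge0$ remains to be shown.

We have $v_j\ge(N+2)u_{j+1}$ and $v_i\le\frac{N+2}2(u_{i-1}+u_{i+1})$. Summation by parts gives

$$
\sum_{l>j}u_l(v_{l-1}-v_{l+1})=u_{j+1}v_j-\sum_{j<i<N}v_i(u_{i-1}-u_{i+1})\ge\frac{N+2}2u_{j+1}^2 .
$$

The subtracted terms in (11) total at most $s(N+1)(N+2)u_{j+1}^2$. This settles $s=1/(2N+2)$.

Now let $s=\frac12\sqrt\kappa-1/N>0$. We show that every term of (11) is nonnegative. Put $\eta=2s-\kappa$, which is nonnegative because $\kappa\le2b\le2s$. From $\kappa\ge4s^2+8s/N$ and $\eta\le2s$,

$$
\eta\,(1+4/N)\le2s(1-2s).\tag{12}
$$

In particular $\kappa\le2s\le1$, and so $N>2$. Define

$$
P_l=\frac{\Lambda-\eta\,l(l+1)}N+2s(l+1),\qquad Q_l=P_l-(4l+2)s .
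$$

Equation (6) holds identically if $v_{l-1}/u_l$ and $v_{l+1}/u_l$ are replaced by $P_l$ and $Q_l$. Hence there are numbers $z_l$ such that

$$
\frac{v_{l-1}}{u_l}=P_l+(l+1)(N-l)z_l\quad(l\ge1),\qquad 
\frac{v_{l+1}}{u_l}=Q_l-l(N+l+1)z_l\quad(l<N).
$$

We set $z_{-1}=z_0=z_N=0$. The $l$th term of (11) equals $N(2l+1)z_lu_l^2$ for $l<N$, and $Q_Nu_N^2$ for $l=N$.

Let $\mu_j$ be the lower eigenvalue of

$$
M_j=\begin{pmatrix}P_{j+1}-\alpha_j^+&-\sqrt{\alpha_j^+\alpha_j^-}\\ -\sqrt{\alpha_j^+\alpha_j^-}&Q_{j-1}-\alpha_j^-\end{pmatrix},\qquad 0\le j\le N+1 .
$$

With $Y=j(j+1)$ and $\xi=2s-2\eta/N\in[0,1]$, the trace and discriminant give

$$
\mu_j=\text{const}-\frac{\eta Y}N-\frac12\sqrt{(N+2-\xi)^2-4\xi(1-\xi)Y}.
$$

This is convex in $Y$. Its slope at $Y=0$ is nonnegative, since by (12)

$$
\xi(1-\xi)\ge2s(1-2s)-\frac{2\eta}N\ge\frac{\eta(N+2)}N .
$$

Thus $\mu_j$ is nondecreasing in $j$.

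For $1\le j<N$, apply $M_j$ to the positive vector $(\sqrt{\alpha_j^+}\,u_{j+1},\sqrt{\alpha_j^-}\,u_{j-1})$ and take the scalar product with its positive lowest eigenvector. The result has the form

$$
\mu_j=k_jz_{j-1}-k_j'z_{j+1},\qquad k_j,k_j'>0 .\tag{13}
$$

For odd $N$ this also holds at $j=0$, where $M_0$ is diagonal and $\mu_0=P_1-(N+2)=-2(N-1)z_1$.

Suppose that $z_l<0$ on a maximal run $l'\le l\le l''$. Then (13) gives $\mu_{l'-1}>0>\mu_{l''+1}$, which contradicts monotonicity. So all $z_l\ge0$.

Finally, $Q_N$ is a diagonal entry of $M_{N+1}$, and therefore $Q_N\ge\mu_{N+1}\ge\mu_{N-1}=k_{N-1}z_{N-2}\ge0$.

This proves (2). If $c+s_N>0$, all levels with $F\ge1$ lie strictly above $E_0$, and the lowest singlet is unique by Sec. II B. Theorem 1 follows. ∎

## IV. The situation of $b>s_\infty$

### A. The case $\kappa\le0$

We prove Theorem 2 with a trial state of total spin $F=2$, supported on $(l_1,l_2)=(l,l-2)$ with $2\le l\le N$. Keeping only the final states $(j,j-2)$ gives a lower bound on $\|\Theta\psi\|^2$. These states again form a chain, so the matrix elements can be taken nonnegative. By (4) their squares are

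$$
\frac{m(m-2)}{(2m-1)(2m-3)}\,rr',\qquad m=\max(l,j).
$$

Write the amplitudes as $\sqrt{W_l}\,f_l$, with $W_l=l(l-1)(2l-1)(N-l+2)(N+l+1)$. The truncated $\Theta^\dagger\Theta$ acts on $f$ as

$$
[N(N+2)-8]f_l+B_l'(f_{l+2}-f_l)-D_l'(f_l-f_{l-2}),
$$

$$
B_l'=\frac{(l+1)(l+2)(N-l)(N+l+3)}{(2l-1)(2l+1)},\qquad 
D_l'=\frac{(l-2)(l-3)(N+l-1)(N-l+4)}{(2l-1)(2l-3)}.
$$

Choose $f_l=t^{l/2}$ with $1-1/t=4s_\infty$, so that $t-1=4s_\infty-4\kappa$. Let $\langle\cdot\rangle$ denote the average with weights $W_lt^l$. The trial energy $E$ obeys

$$
-E\ge N(N+2)-8-6c+\big\langle-\kappa[l(l+1)+4B_l']+4s_\infty(B_l'-D_l')+b(4l-2)\big\rangle .
$$

We have $4B_l'\ge(N-l)(N+l+3)$ and $4D_l'\le(N+l-1)(N-l+4)$. These give $l(l+1)+4B_l'\ge N(N+1)$ and $4(B_l'-D_l')\ge-2(4l-2)$. Therefore

$$
-E\ge N(N+2)-\kappa N(N+1)-8-6c-(4N-2)s_\infty+(b-s_\infty)\langle4l-2\rangle .\tag{14}
$$

To bound the average, first take $t=1$. The relation $W_lB_l'=W_{l+2}D_{l+2}'$ shows that

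$$
(4l+2)B_l'-(4l-6)D_l'=8\,[N^2+3N-6-2l(l-1)]
$$

has zero average. Hence $\langle2l(l-1)\rangle\ge N^2$. Since $N(4l-2)\ge4l(l-1)$, we get $\langle4l-2\rangle\ge2N$. Raising $t$ can only increase this average.

Combining (14) with (10) and $s_\infty<\frac14$,

$$
E_0-E\ge2N(b-s_\infty)-\tfrac{25}2-6c .
$$

This is positive under (3), which proves Theorem 2. ∎

We now restore $g$. At fixed $\kappa$ and $c$, the lowest level with $F\geq1$ is an even concave function of $b-a$, while $E_0$ is constant. So the singlet is lost at a single value $b=b_c$. For all $N\ge2$, $\kappa\le0$ and $c>-s_N$, the two theorems give

$$
s_\infty-\frac gN\ \le\ b_c\ \le\ s_\infty+\frac{7g+3c_+}N .\tag{15}
$$

### B. The case $\kappa>0$

Here we give a converse for large $N$ at fixed couplings. Lemma 1 with $\tilde u=1$ gives $E_0\ge-gN(N+2)$.

Condense species $k$ in the Cartesian spinor $(\cos\theta_k,\mathrm i\sin\theta_k,0)$, whose spin is $f_k=\sin2\theta_k$. With $f=f_1+f_2$, the energy divided by $N^2$ tends to

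$$
af_1^2+bf_2^2+cf^2-g\cos^2(\theta_1+\theta_2)=-g+\kappa f_1^2-2bf_1f+\Big(b+c+\frac g4\Big)f^2+O(\theta^4).
$$

If

$$
4b^2>\kappa\,[g+4(b+c)],\tag{16}
$$

the quadratic form takes negative values, and no ground state is a singlet for large $N$. Taking $c=-b$ shows that the limiting value $s_\infty$ in Theorem 1 cannot be increased for $\kappa>0$ either.

## V. The situation of strong pairing

Let species 2 be polar, and vary $\beta$ at fixed $\beta_{1,2}$. Then

$$
\delta=b-a=\frac{c_2\beta_2-c_1\beta_1}2
$$

is fixed, while $\kappa=(c_1\beta_1+c_2\beta_2-c_{12}\beta)/2$ and $b=(\kappa+\delta)/2$ vary.

The type of the lowest singlet depends only on $\kappa/g$. At $\kappa=0$ we have $u=1$, which is the state $(\Theta^\dagger)^N|0\rangle$ of the pure pairing model [9]. Applying Lemma 1 with $\tilde u$ equal to the lowest singlet at another $\kappa$ shows that raising $\beta$ moves weight monotonically toward larger $l$, from the PP type to the AA type.

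This singlet need not remain the ground state along the way.

**Corollary.** Let $N\ge20$ and $\beta_2>0$.

(i) If $g\ge2N\delta$, the ground state is a nondegenerate singlet for every $\kappa\le(1-3/N)^2g$. Levels of spin $F$ lie at least $c_2\beta_2F(F+1)/2$ above it.

(ii) At $\kappa=0$, where $c=(c_1\beta_1+c_2\beta_2)/4$, no ground state is a singlet if $g<(N\delta-6c_+)/14$.

*Proof.* Part (ii) is Theorem 2 with $s_\infty=0$. For part (i), set $g=1$. If $\kappa\le9/N^2$, then

$$
2b\le\frac9{N^2}+\frac1{2N}\le\frac1{N+1}.
$$

If $3/N\le\sqrt\kappa\le1-3/N$, then

$$
\sqrt\kappa-\kappa\ge\frac3N-\frac9{N^2}\ge\delta+\frac2N .
$$

In both cases $b\le s_N$, and Theorem 1 applies. ∎

Some upper limit on $\kappa$ is unavoidable. The fully polarized state has energy $-\kappa N^2+(c_1\beta_1+c_2\beta_2)N(N+\frac12)$, which is below $E_0$ once $\kappa$ is large enough.

For fixed $g$ and $N\to\infty$, a magnetized window always surrounds $\kappa=0$ when $\delta>0$. By (15), its edge on the AA side is exactly $\kappa^2-\kappa g=\delta^2$. On the PP side, Theorem 1 and (16) agree to leading order when $g\gg|c_1\beta_1|+|c_2\beta_2|$. To that order the window is

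$$
|c_{12}\beta-c_1\beta_1-c_2\beta_2|<\frac{3\,(c_2\beta_2-c_1\beta_1)^2}{|c_{12}\gamma|}.
$$

The constants are small enough to be useful at moderate $N$. Figure 2 of Ref. [8] has $N=100$, $c_1\beta_1=-1$, $c_2\beta_2=2$ and $c_{12}\gamma=-20$. For these values Theorem 1 proves a singlet for all $c_{12}\beta\ge2.25$, while Theorem 2 excludes one for $1\le c_{12}\beta\le1.5$. The total spin therefore does not vanish throughout that scan, contrary to the description in Ref. [8] and in agreement with the intermediate phase seen in Refs. [5,9].

## VI. Conclusion

We have replaced the numerical observation that strong interspecies pairing produces a singlet by an explicit inequality valid for every atom number. For $\kappa\le0$ it fixes the exact singlet boundary to order $1/N$. For a mixture with a polar component, the pairing needed to pass between the two types of singlet without magnetizing is of order $N|c_1\beta_1-c_2\beta_2|$.

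The results assume equal populations and the single-mode approximation. They do not determine the exact boundary for $\kappa>0$ between Theorem 1 and (16), or for two ferromagnetic species with $c\le-s_N$.
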